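\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\np}{\nu_{\|}}
\newcommand{\neff}{\nu_{\|}^{\rm eff}}

\begin{document}

\title{Finite size scaling laws of the critical wetting transition in three dimensions.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Finite size scaling at critical wetting with short-range forces in $d=3$ is derived
rigorously for the interfacial Hamiltonian of an $L\times L\times D$ film with
competing walls and wetting parameter $1/2<\omega<2$. We show that the order parameter
distribution is a plateau with a sharp peak at each end. The fourth order cumulant
tends to $2/5$ at the transition, and rises to $2/3$ in a window whose shift exceeds
its width by a factor of order $\ln\ln L$. Its maximum slope is of order
$L^{1/\np}(\ln L)^{3\sqrt{\omega/8}}(\ln\ln L)^{1-1/(2\np)}$.
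For $\omega=0.8$ and $100\le L\le500$ this expression has a local exponent between
1.7 and 2.0, close to the value 1.8 measured by Bryk and Binder
[Phys. Rev. E {\bf 88}, 030401 (2013)]. We also obtain a logarithmic correction which
enters the magnetization but cancels in the cumulant.
\end{abstract}

\maketitle

Thin liquid films control how fluids fill pores, spread over coatings and adhere to
solids \cite{Bonn09}. Theories of such films are usually tested by simulating small
samples, and this requires knowing how the results depend on the sample size. For bulk
phase transitions finite size scaling supplies the answer. For critical wetting with
short-range forces in three dimensions ($d=3$) the corresponding laws have been missing.

According to renormalization group (RG) theory \cite{Brezin83,Fisher85}, the exponent
of the parallel correlation length depends on the wetting parameter
$\omega=kT/(4\pi\Sigma\xi^2)$, where $\Sigma$ is the interfacial stiffness and $\xi$
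the bulk correlation length. For $1/2<\omega<2$,
\begin{equation}\label{nu}
\np=(\sqrt2-\sqrt\omega)^{-2},
\end{equation}
which is about 3.7 at the Ising value $\omega\approx0.8$. Early simulations
\cite{Binder86} were instead compatible with the mean-field value 1. Parry {\it et al.}
\cite{Parry08} attributed the discrepancy to a slow crossover caused by a non-local
repulsion from the wall. Later Squarcini {\it et al.} \cite{Squarcini22} identified a
thermal Casimir term, and found $\neff\approx2$ over a range of correlation lengths by
a numerical RG calculation for a single, infinite wall.

The Ising estimates $\neff=1.76\pm0.08$ and $1.85\pm0.07$ of Bryk and Binder
\cite{Bryk13} come, however, from finite films with two walls. These authors used the
anisotropic finite size scaling (AFSS) approach \cite{Albano12} and met two anomalies.
Their cumulants hardly intersected, and their magnetization data did not collapse
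although the cumulants did. They left the extension of AFSS to $d=3$ as an open
problem. Further simulations of wetting \cite{Bryk21} and drying \cite{Evans17} have
examined the distribution of the adsorption, but we know of no derivation of its size
dependence. In this Communication we solve this problem for the interfacial
Hamiltonian, throughout $1/2<\omega<2$ and without an RG approximation. The main text
gives the results and their physical origin. Complete proofs are in the Supplemental
material.

We consider real heights $l_i$, in units of $\xi$, on an $L\times L$ periodic square
lattice. The walls are at $0$ and $D$, and
\begin{equation}\label{ham}
\frac{\cal H}{kT}=\frac1{8\pi\omega}\sum_{\langle ii'\rangle}(l_i-l_{i'})^2+W[l]+W[D-l].
\end{equation}
The binding potential is infinite if any $l_i<0$. Otherwise
\begin{equation}\label{pot}
\begin{gathered}
W[l]=-aA[l]+V[l],\qquad A[l]=\sum_ie^{-l_i},\\
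0\le V[l]\le b\sum_ie^{-\lambda l_i},
\end{gathered}
\end{equation}
with fixed $b$ and $\lambda>\sqrt{2/\omega}$. The field $a$ plays the role of the
distance of the surface field from its critical value, and $a>0$ is the non-wet side.
The repulsion $V$ is any $a$-independent functional obeying this bound. Since
$\omega>1/2$ we may take $\lambda<2$. Thus the usual term $e^{-2l}$ is allowed, and so
are a Casimir repulsion $e^{-2l}/l^2$ \cite{Squarcini22} and a two-body repulsion of
range $\sqrt l$ \cite{Parry08}, both cut off at small $l$.

Let $z$ be the spatial average of $l_i$. In units of its bulk value the magnetization
is $m=1-2z/D$, and the cumulant is $U_4=1-\langle m^4\rangle/(3\langle m^2\rangle^2)$.
As in Ref.~\cite{Bryk13} we keep the generalized aspect ratio fixed,
$D=C^*\ln L+O(1)$. Two scales will appear,
\begin{align}
h_L&=\sqrt{8\omega}\,\ln L-3\sqrt{\omega/8}\,\ln(1+\ln L),\label{h}\\
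Y_L&=L^{1/\np}(1+\ln L)^{3\sqrt{\omega/8}}.\label{Y}
\end{align}
The length $h_L$ is the depth of the deepest capillary fluctuation in the sample, so
the mean interface stays about this far from each wall. It can wander freely over an
interval of half-width $R=D/2-h_L$. We assume $C^*>\sqrt{32\omega}$, so that
$R\asymp\ln L$. Here $f\asymp g$ means that $f/g$ lies between two positive constants
for all large $L$. We also put $m_L=2R/D$.

At distance $h_L$ the mean attraction is of order $x=aY_L$, which is the natural
scaling variable. The power of the logarithm in Eq.~(\ref{Y}) is three times the value
$\sqrt{\omega/8}$ of the linear RG \cite{Fisher85}. This is Bramson's factor for the
extremes of logarithmically correlated fields \cite{Bramson78,Carpentier01}.

We write $l=z+\phi$, where $\phi$ is the free interface with zero spatial average, and
denote averages over $\phi$ by $\E$. The weight of the position $z$ near a single wall,
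and the total excess weight due to the attraction, are
\begin{equation}\label{B}
g_a(z)=\E\,e^{-W[z+\phi]},\qquad B(a)=\int(g_a-g_0)\,dz.
\end{equation}
Our central estimate is that, for a suitable constant $x_0$,
\begin{equation}\label{key}
\ln B\asymp x^{2\np}\qquad\text{uniformly for } x_0\le x\le\ln L .
\end{equation}
The bound state competes with the free interface, whose weight per wall is $R$. We
define $a_L>0$ by $B(a_L)=R$, and set $p=B/(B+R)$ for $a\ge0$ and $p=0$ for $a<0$.

For any fixed $K\ge2$ and integer $n\ge1$ we find, uniformly in the window
$|a|\le Ka_L$,
\begin{equation}\label{mom}
\langle|m|^n\rangle=m_L^n\Big[\frac{1-p}{n+1}+p\Big]
+O\Big(\frac{\ln\ln L}{\ln L}\Big).
\end{equation}
Hence the order parameter distribution is asymptotically uniform on $(-m_L,m_L)$ with
total weight $1-p$, and has a delta peak of weight $p/2$ at each end. A bound-state
peak adjoining a featureless part was described in simulations of critical drying
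\cite{Evans17}. Up to the error in Eq.~(\ref{mom}),
\begin{equation}\label{U}
U_4=1-\frac{3(1+4p)}{5(1+2p)^2},\qquad
\langle|m|\rangle=m_L\frac{1+p}2 .
\end{equation}
The relation between $U_4$ and $\langle|m|\rangle/m_L$ contains no parameter, not even
$\omega$. The susceptibility is proportional to
$\langle m^2\rangle-\langle|m|\rangle^2=m_L^2(1-p)(1+3p)/12$. It peaks at $p=1/3$,
where $U_4\to62/125$ and $\langle|m|\rangle/m_L\to2/3$.

Since $R$ diverges, an attraction with $x$ of order one cannot bind the interface. It
takes $x^{2\np}\asymp\ln R$, so that the transition is shifted to
\begin{equation}\label{shift}
a_L\asymp\frac{(\ln\ln L)^{1/(2\np)}}{Y_L}.
\end{equation}
There $B$ varies rapidly, and $p$ passes between any two fixed values in $(0,1)$ over
an interval
\begin{equation}\label{width}
\Delta a\asymp a_L/\ln\ln L .
\end{equation}
The rounding thus results from a competition between two states, as at a first order
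transition \cite{Binder84}. Bryk and Binder suggested that the shift might have a much
larger amplitude than the rounding. Equation~(\ref{width}) shows that their ratio
diverges. For two sizes with a fixed, sufficiently large ratio, the cumulant of the
larger system completes its rise while that of the smaller one is still at $2/5$. Within
the window the two curves cannot cross at any level bounded away from $2/5$ and $2/3$.

The exponent is usually extracted from maximum slopes. Taking the maxima over
$|a|\le Ka_L$ we obtain
\begin{equation}\label{slope}
\begin{split}
&\Big(\frac{\partial U_4}{\partial a}\Big)_{\max}\asymp
\Big(\frac{\partial\langle|m|\rangle}{\partial a}\Big)_{\max}\\
&\qquad\asymp L^{1/\np}(\ln L)^{3\sqrt{\omega/8}}(\ln\ln L)^{1-1/(2\np)} .
\end{split}
\end{equation}
This replaces the pure power law of AFSS. The local exponent of the last expression is
given by
\begin{equation}\label{eff}
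\frac1{\neff}=\frac1\np+\frac{3\sqrt{\omega/8}}{\ln L}
+\frac{1-1/(2\np)}{\ln L\,\ln\ln L}.
\end{equation}
For $\omega=0.8$ it equals 1.67, 1.83 and 2.00 at $L=100$, 200 and 500. The
simulations of Ref.~\cite{Bryk13} extended to $L=504$ and gave about 1.8. At $L=10^4$
Eq.~(\ref{eff}) yields only 2.4, and it reaches 3 near $L=3\times10^8$. These numbers
involve no fit, but they are evaluations of an asymptotic form. Our proof determines
the slopes up to a bounded factor, and does not control the variation of that factor
at moderate $L$.

We turn to the second anomaly. For bounded $x$, and in particular at the wetting
transition itself, the corrections can be found more precisely:
\begin{align}
U_4&=\tfrac25+O\big((\ln L)^{-2}\big),\label{U0}\\
\langle|m|\rangle&=\frac12-\frac{\sqrt{8\omega}}{C^*}
+\frac{3\sqrt{\omega/8}}{C^*}\frac{\ln\ln L}{\ln L}
+O\Big(\frac1{\ln L}\Big).\label{m0}
\end{align}
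At fixed $C^*$ the plateau occupies a slowly drifting fraction $m_L$ of the film. This
drift multiplies the magnetization and cancels in ratios of moments, as was speculated
in Ref.~\cite{Bryk13}. The ordinate of a scaling plot should therefore be
$\langle|m|\rangle/m_L$. If $m_L$ is not known one can use
$\langle|m|\rangle/\langle m^2\rangle^{1/2}$.

The repulsion $V$ affects only the constants in all these results, which hold even for
$V=0$. An effective exponent near 2 therefore need not indicate non-locality or a
Casimir force. We stress that the results are proved for the Hamiltonian (\ref{ham}),
which has a constant stiffness. Their application to the Ising model rests on the usual
assumption that an interfacial Hamiltonian describes its long wavelengths.

In conclusion, we have derived the extension of AFSS to critical wetting in $d=3$. It
gives the limiting order parameter distribution explicitly, and the shift, the rounding
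and the maximum slopes with all their logarithmic factors. It offers a common
explanation of the missing intersections, the failed collapse and the small measured
exponent. The values $U_4=2/5$ at the transition and $U_4=62/125$ at the susceptibility
peak can be tested directly in simulations. The amplitudes in
Eqs.~(\ref{shift})--(\ref{slope}), and a proof for the Ising model itself, remain open.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\bf Supplemental material}\end{center}

Put $\gamma=\sqrt{2\omega}\in(1,2)$. Then $\lambda>2/\gamma$, $1/\np=(2-\gamma)^2/2$,
and
\[
h_r=2\gamma\ln r-\tfrac{3\gamma}4\ln(1+\ln r),\qquad Y_r=r^{2+\gamma^2/2}e^{-h_r}.
\]
Throughout, $L$ is large. The letters $C,\kappa$ denote positive constants, independent
of $L$, $a$, $z$ and the scale considered, which may change from line to line.
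Constants with a subscript are fixed. We write $\Omega$ for the event that all heights
are non-negative, and $w_a=e^{-W}$. Separating the zero mode from exponentials of the
free field is standard in Liouville theory \cite{David16}. It was used for the free
energy of the sinh-Gordon model in Ref.~\cite{Barashkov24}.

The two-body repulsion mentioned in the main text obeys Eq.~(\ref{pot}) for the
following reason. With $t=l_i+l_{i'}\ge0$ and $\lambda<2$, each of its terms is at most
\[
Ce^{-t-\kappa|i-i'|^2/(1+t)}\le Ce^{-\lambda t/2}e^{-\kappa|i-i'|}
\le C(e^{-\lambda l_i}+e^{-\lambda l_{i'}})e^{-\kappa|i-i'|}.
\]

\medskip\noindent{\it (i) Known results.}
Call a centred Gaussian field $X$ on a square of side $r$ log-correlated if its
covariance is $\gamma^2\ln[r/(1+|i-i'|)]+O(1)$. The covariance of $\phi$ is the torus
Green function, $\gamma^2\ln[L/(1+|i-i'|)]+O(1)$. So $\phi$ is log-correlated on
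squares of side between $L/4$ and $L/2$. We use four published results.

(a) For log-correlated fields, $\max X-h_r$ is tight as $r$ varies
(Ref.~\cite{Ding17}, Theorem 1.2).

(b) Let $S$ be generation $k$ of the branching random walk with four offspring and
independent centred Gaussian steps of variance $\gamma^2\ln2$, and let $r=2^k$. For
$\lambda>2/\gamma$ and $u\ge0$,
\[
\Prob\Big(\sum_ie^{\lambda(S_i-h_r)}\ge e^{\lambda u}\Big)\le C(1+u)e^{-2u/\gamma}.
\]
This is Proposition 2.1 of Ref.~\cite{Madaule17}, applied to the positions
$4k\ln2-2S_i/\gamma$ with $\beta=\lambda\gamma/2$.

(c) For a centred Gaussian vector $X$ and $t>0$, the quantity
$\E\exp(-t\sum_ie^{X_i-\E X_i^2/2})$ does not decrease when the covariance matrix is
increased entrywise \cite{Kahane85}.

(d) The centred Gaussian probability of an intersection of symmetric convex sets is at
least the product of their probabilities \cite{Royen14}.

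\noindent They imply that a log-correlated field on a square of side $r=2^k$ satisfies
\begin{equation}\label{tail}
\E\min\Big\{1,\sum_ie^{\lambda(\pm X_i-h_r-u)}\Big\}\le Ce^{-\kappa u},\qquad u\ge0 .
\end{equation}
Indeed, (b) gives this bound for $S$. Index $S$ by the square through its dyadic
subdivisions. Its covariance is then at most that of $X+N'$, where $N'$ is an
independent, spatially constant Gaussian of bounded variance. The variances of the two
fields differ by $O(1)$. Now apply (c), use
$\frac12\min(1,y)\le1-e^{-y}\le\min(1,y)$, and restrict to the event $N'\ge0$ of
probability $1/2$. By subadditivity, Eq.~(\ref{tail}) extends to unions of boundedly
many squares.

\medskip\noindent{\it (ii) Decomposition into scales.}
We use a finite range decomposition by polynomials, as in Ref.~\cite{Bauerschmidt13}.
Write the symbol of the lattice Laplacian as
$e(q)=4-2\cos q_1-2\cos q_2=8\sin^2\vartheta$, and set
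\[
\Phi_k=\prod_{j=0}^{k-1}\cos^4(2^j\vartheta)
=\Big[\frac{\sin(2^k\vartheta)}{2^k\sin\vartheta}\Big]^4 .
\]
This is a polynomial in $e(q)$ of degree less than $2^{k+1}$. It satisfies
$1=\Phi_0\ge\Phi_1\ge\dots\ge0$ and
\begin{equation}\label{Phi}
1-\Phi_k\le C4^ke(q),\qquad \Phi_k\le C[4^ke(q)]^{-2}.
\end{equation}
Let $k_L$ be the largest integer with $2^{k_L}\le L/8$. For $1\le j\le k_L$ let
$\zeta_j$ be independent stationary centred Gaussian fields with Fourier covariance
$4\pi\omega(\Phi_{j-1}-\Phi_j)/e(q)$. This is a polynomial in $e(q)$, so the covariance
of $\zeta_j$ vanishes at distances $\ge2^{j+1}$. Let $\chi$ be an independent Gaussian
field with no zero mode and Fourier covariance $4\pi\omega\Phi_{k_L}/e(q)$. Define
\[
\psi_k=\sum_{j\le k}\zeta_j,\qquad \eta_k=\chi+\sum_{j>k}\zeta_j .
\]
Then $\psi_k+\eta_k$ has the law of $\phi+N$, where $N$ is an independent, spatially
constant Gaussian of variance at most $C4^{k_L}/L^2\le C$.

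By Eq.~(\ref{Phi}), the covariance of $\psi_k$ differs by $O(1)$ from the Green
function with the modes $|q|\le2^{-k}$ removed. At distances $O(2^k)$ these modes
contribute $\gamma^2\ln(L/2^k)+O(1)$. Hence $\psi_k$ is log-correlated on squares of
side $2^k$, and its variance is $v_k=\gamma^2k\ln2+O(1)$. Also,
\begin{equation}\label{smooth}
\E[\eta_k(i)-\eta_k(i')]^2\le C|i-i'|^2L^{-2}\sum_q\Phi_k\le C4^{-k}|i-i'|^2 .
\end{equation}
For each $k\le k_L$ we tile the torus by rectangles with sides in $[2^k,2^{k+1})$,
called $k$-boxes. With a fixed number $n_c$ of colours we colour them so that boxes of
equal colour are at distance at least $2^{k+2}$. Both $\psi_k$ and $\zeta_{k+1}$ are
independent on different boxes of one colour.

\medskip\noindent{\it (iii) The edge of the plateau.}
For $l=h_L+u+\phi$ we claim that
\begin{equation}\label{edge}
1-g_0\le Ce^{-\kappa u}\quad(u\ge0),\qquad
g_0\le\Prob(\Omega)\le Ce^{-\kappa|u|}\quad(u\le0).
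\end{equation}
The first bound follows from $1-w_0\le\min\{1,(1+b)\sum_ie^{-\lambda l_i}\}$ and
Eq.~(\ref{tail}). For the second, (a) gives a constant $u_0$ such that
$\Prob(\Omega)\ge1/2$ at $u=u_0$ and $\Prob(\Omega)\le1/4$ at $u=-u_0$. The set
$\Omega$ is convex in $(u,\phi)$, so $\ln\Prob(\Omega)$ is concave in $u$ by
Pr\'ekopa's theorem \cite{Prekopa73}. Its slope for $u\le-u_0$ is therefore at least
$\ln2/(2u_0)$.

\medskip\noindent{\it (iv) The cost of approaching the wall.}
In this step and the next, $l^{(k)}=z+\eta_k$, and $A$ and $\Omega$ refer to
$l^{(0)}=l^{(k)}+\psi_k$. By (a) there is $K_0\ge0$ such that, with $s_k=h_{2^k}-K_0$
and $k\ge1$, the random set ${\cal D}=\{i:\psi_k(i)\le-s_k\}$ meets any given square
$Q$ of side $2^k$ with probability at least $1/2$. Put
$N_k=4^{-k}\#\{i:l^{(k)}_i<s_k\}$. We claim that
\begin{equation}\label{cost}
\Prob(\Omega\,|\,\eta_k)\le e^{-\kappa_0N_k}.
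\end{equation}
Let $J$ be any subset of a $k$-box $\Lambda$. If ${\cal D}$ meets $Q$, then it meets at
least $|J|$ of the translates $J+y$ with $y\in Q-\Lambda$. There are at most
$9\cdot4^k$ such translates, and by stationarity each is met with the same probability.
Thus
\[
\Prob({\cal D}\cap J\ne\emptyset)\ge\frac{|J|}{18\cdot4^k}.
\]
On $\Omega$ the set ${\cal D}$ avoids $\{i:l^{(k)}_i<s_k\}$. Choose a colour containing
a fraction at least $1/n_c$ of the latter set, and multiply the avoidance probabilities
over its boxes. This proves Eq.~(\ref{cost}) with $\kappa_0=1/(18n_c)$.

\medskip\noindent{\it (v) Upper bound.}
We show that, for $l=z+\phi$, all $z$, and $0\le x\le4\ln L$,
\begin{equation}\label{upper}
\E[e^{aA};\Omega]\le C\exp(Cx^{2\np}).
\end{equation}
The idea is to integrate out one scale at a time while capping the attraction, and to
pay for the cap with Eq.~(\ref{cost}).

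Let $\epsilon_k=aY_{2^k}$, so that $\epsilon_{k+1}\ge2^{1/\np}\epsilon_k$. For a small
constant $\epsilon$, let $k_*$ be the largest $k\le k_L$ with $\epsilon_k\le\epsilon$.
Then $\sum_{k\le k_*}\epsilon_k\le C\epsilon$. Since $Y_L/Y_r\ge(L/r)^{1/\np}$, we also
have $L/2^{k_*}\le C(1+x^{\np})$. Define
\[
f_k(l)=\alpha_k\min(e^{-l},e^{-s_k}),\qquad F_k=\sum_if_k(l^{(k)}_i),
\]
\[
\alpha_0=2a,\qquad \alpha_{k+1}=(1+C_1\epsilon_k)\,e^{(v_{k+1}-v_k)/2}\alpha_k .
\]
The constants are chosen in the following order. First, $C_0$ is such that
$4ae^{v_k/2-s_k}\le C_0\epsilon_k4^{-k}$ for all $k$. Next, $C_1=4n_cC_0$. Finally,
$\epsilon$ is so small that
\[
\prod_{k\le k_*}(1+C_1\epsilon_k)\le2,\qquad 8C_0\sum_{k\le k_*}\epsilon_k\le\kappa_0 .
\]
It follows that $0\le f_k\le C_0\epsilon_k4^{-k}$ for $k\le k_*$.

Let $\E_k$ be the average over $\zeta_{k+1}$ alone, and let $T_\Lambda$ be the
contribution of the $k$-box $\Lambda$ to $F_k$. Then
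$0\le n_cT_\Lambda\le C_1\epsilon_k\le1$. H\"older's inequality over the colours,
independence within each colour, and $e^y\le1+y+y^2$ on $[0,1]$ give
\[
\E_ke^{F_k}\le\prod_\Lambda(\E_ke^{n_cT_\Lambda})^{1/n_c}
\le\exp[(1+C_1\epsilon_k)\E_kF_k].
\]
Consider the contribution $(1+C_1\epsilon_k)\E_kf_k(l+\zeta_{k+1})$ of one site. It is
at most $\alpha_{k+1}e^{-l}$, which equals $f_{k+1}(l)$ when $l\ge s_{k+1}$. It is also
at most $2C_0\epsilon_k4^{-k}$ for every $l$. Therefore
\[
\E_ke^{F_k}\le\exp(F_{k+1}+8C_0\epsilon_kN_{k+1}).
\]
Put ${\cal P}=8C_0\sum_{k<k_*}\epsilon_kN_{k+1}$. The variable $N_k$ does not depend on
$\zeta_1,\dots,\zeta_k$. Integrating out $\zeta_1,\zeta_2,\dots$ in turn yields
\[
\E e^{F_0-{\cal P}}\le\E e^{F_{k_*}}\le\exp(C_0\epsilon L^24^{-k_*}).
\]
By Eq.~(\ref{cost}), $\E[e^{\kappa_0N_k};\Omega]\le1$ for each $k\ge1$. The
coefficients in ${\cal P}$ sum to at most $\kappa_0$, so convexity of the exponential
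gives $\E[e^{\cal P};\Omega]\le1$. On $\Omega$ we have $F_0=2aA$, because $s_0\le0$.
By the Cauchy--Schwarz inequality,
\[
\E[e^{aA};\Omega]\le(\E e^{F_0-{\cal P}})^{1/2}(\E[e^{\cal P};\Omega])^{1/2}
\le C\exp(Cx^{2\np}).
\]
This concerns $z+\phi+N$, and used only $a\le\epsilon$. The event $0\le N\le1$ has
probability at least $\kappa$. On it, adding $N$ preserves $\Omega$ and reduces $A$ by
a factor less than 3. Applying the last bound with $3a$ proves Eq.~(\ref{upper}).

\medskip\noindent{\it (vi) Lower bound.}
Fix $1\le k\le k_L$, put $r=2^k$, and let $M\asymp(L/r)^2$ be the number of $k$-boxes.
Because $z$ is integrated over the whole line in Eq.~(\ref{B}), we may compute $B$ with
$l=z+\psi_k+\eta_k-\eta_k(0)$. We construct three events.

The first is $\max_i|\eta_k(i)-\eta_k(0)|\le6$. Let $i_j$ be the site obtained by
rounding the coordinates of $i$ down to multiples of $2^j$. Then $\eta_k(i)-\eta_k(0)$
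is the sum over $j$ of the increments $\eta_k(i_j)-\eta_k(i_{j+1})$. At level $j$ there
are at most $CM4^{k-j}$ such increments. By Eq.~(\ref{smooth}) each has standard
deviation at most $C2^{j-k}$. Require each to have modulus at most $2^{-|j-k|/2}$;
these bounds sum to less than 6. A single requirement has probability at least
$\kappa2^{-3(j-k)/2}$ if $j\ge k$, and at least $\exp(-Ce^{-\kappa2^{k-j}})$ if $j<k$.
By (d), the first event has probability at least $e^{-CM}$.

The second event is $\sum_ie^{-\psi_k(i)}\ge\kappa_1Mr^{2+\gamma^2/2}$. For a square
$Q$ of side $r$ put $\mu=r^{-2}\sum_{i\in Q}e^{-\psi_k(i)-v_k/2}$, and let $\mu_j$ be
its conditional mean given $\zeta_{j+1},\dots,\zeta_k$. Thus $\mu_0=\mu$ and $\mu_k=1$.
Fix $1<t<\min(2,4/\gamma^2)$. Split $\mu_{j-1}-\mu_j$ into the contributions of
$(r/2^j)^2$ subsquares of side $2^j$. They are conditionally centred, and fall into
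boundedly many conditionally independent families. For independent centred variables,
$\E|\sum X_i|^t\le2\sum\E|X_i|^t$ \cite{Bahr65}. Hence
\[
\E|\mu_{j-1}-\mu_j|^t\le C(r/2^j)^{2-2t+\gamma^2t(t-1)/2}
=C(2^j/r)^{(t-1)(2-\gamma^2t/2)} .
\]
The last exponent is positive, so $\E\mu^t\le C$ by Minkowski's inequality. Since
$\E\mu=1$, H\"older's inequality gives $\Prob(\mu\ge1/2)\ge\kappa$. Now take one such
square in each box of the most frequent colour. By the Chernoff bound, for suitable
$\kappa_1,\kappa_2$ the second event fails with probability at most $e^{-\kappa_2M}$.

The third event is that
$\sum_{i\in\Lambda}2\cosh[\lambda\psi_k(i)]\le e^{\lambda(h_r+K_1)}$ in every $k$-box
$\Lambda$. Each condition defines a symmetric convex set. By Eq.~(\ref{tail}) it has
probability at least $e^{-\kappa_2/2}$ for large $K_1$. By (d), the second and third
events hold together with probability at least
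$e^{-\kappa_2M/2}-e^{-\kappa_2M}\ge e^{-CM}$. They are independent of the first.

On all three events, and for $6\le z-h_r-K_1\le7$, we have $l\ge0$, $V\le bM$ and
$A\ge\kappa Y_rM$. Since $w_a-w_0\ge0$ everywhere,
\[
B\ge e^{-CM}\big(e^{\kappa aY_rM}-1\big).
\]
So $B\ge e^M$ once $aY_r$ exceeds a large constant $K_2$. Take the smallest $k$ with
$aY_{2^k}\ge K_2$. For $x_0\le x\le\ln L$ with $x_0$ large, this choice has $k\le k_L$,
$r\ge\sqrt L$ and $aY_r\le CK_2$. Then $x=aY_L\le C(L/r)^{1/\np}$, and so
$M\ge\kappa x^{2\np}$. This is the lower bound in Eq.~(\ref{key}).

\medskip\noindent{\it (vii) The film with two walls.}
Let $l=h_L+u+\phi$, $|x|\le\ln L$, and $\Gamma=C\exp(C|x|^{2\np})$. For either sign of
$a$, $|w_a-w_0|$ vanishes off $\Omega$ and is at most $\min(1,|a|A)e^{|a|A}$. The
Cauchy--Schwarz inequality gives
\[
\E(w_a-w_0)^2\le\min\{\Prob(\Omega),|a|\E A\}^{1/2}\,(\E[e^{4|a|A};\Omega])^{1/2}.
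\]
Here $|a|\E A\le C|x|e^{-u}$. Together with Eqs.~(\ref{edge}) and (\ref{upper}), this
yields
\begin{equation}\label{loc}
|g_a-g_0|\le[\E(w_a-w_0)^2]^{1/2}\le\Gamma e^{-\kappa|u|}.
\end{equation}
Integrating over $u$ gives $|B|\le C\Gamma$, which completes the proof of
Eq.~(\ref{key}). For $a>0$ the function $B$ is continuous and increasing, and it is
bounded for $x\le x_0$. Hence $R^{1/2}\le B\le R^2$ implies
$x^{2\np}\asymp\ln R\asymp\ln\ln L$. This proves Eq.~(\ref{shift}). It also shows that
$\Gamma\le(\ln L)^C$ for $|a|\le2Ka_L$, which we assume from now on.

The weight of $z$ in the film is $Z(z)=\E\,w_a[z+\phi]\,w_a[D-z-\phi]$. It is symmetric
about $D/2$ and vanishes outside $[0,D]$. For $z\le D/2$ the far wall is at distance at
least $h_L+R$. By Eqs.~(\ref{edge}) and (\ref{loc}) its factor differs from 1 by at
most $\Gamma e^{-\kappa R}$ in root mean square. By Eq.~(\ref{upper}) the other factor
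has root mean square at most $\Gamma$. Thus $|Z-g_a|\le L^{-\kappa}$. We have
$\langle|m|^n\rangle=(2/D)^nI_n/I_0$, where
\begin{equation}\label{In}
I_n=\int_0^{D/2}\Big(\frac D2-z\Big)^nZ\,dz
=\frac{R^{n+1}}{n+1}+\int_{-h_L}^R(R-u)^n[g_a-\theta(u)]\,du+O(L^{-\kappa}),
\end{equation}
and $\theta$ is the unit step function.

By Eq.~(\ref{edge}), $g_0-\theta$ contributes $O(R^n)$ to the last integral. For
$a\ge0$ the function $g_a-g_0$ is non-negative and has total integral $B$. By
Eq.~(\ref{loc}) its part outside $|u|\le C\ln\ln L$ contributes $O(R^n)$. Inside this
range, $(R-u)^n=R^n[1+O(\ln\ln L/\ln L)]$. Therefore
\[
I_n=R^n\Big[\frac R{n+1}+B\Big]\Big[1+O\Big(\frac{\ln\ln L}{\ln L}\Big)\Big].
\]
For $a<0$ we have $|g_a-g_0|\le\min(1,\Gamma e^{-\kappa|u|})$. This contributes
$O(R^n\ln\ln L)$, so the same formula holds with $B$ omitted. This proves
Eq.~(\ref{mom}), and Eq.~(\ref{U}) follows.

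For bounded $x$ we have $|g_a-\theta|\le Ce^{-\kappa|u|}$. Put
$\delta=\int(g_a-\theta)\,du=O(1)$. Expanding $(R-u)^n$ in Eq.~(\ref{In}) gives
\[
I_n=\frac{(R+\delta)^{n+1}}{n+1}\,[1+O(R^{-2})].
\]
The length $R+\delta$ cancels in $U_4$, whereas $\langle|m|\rangle=R/D+O(1/\ln L)$.
These are Eqs.~(\ref{U0}) and (\ref{m0}).

\medskip\noindent{\it (viii) Rounding and slopes.}
For $a>0$,
\[
B(a)=\sum_{j\ge1}\frac{a^j}{j!}\int\E[w_0A^j]\,dz
\]
is a power series with non-negative coefficients. Hence $\ln B$ is convex in $\ln a$.
Suppose that $R^{3/4}\le B(a)\le R^2$. By step (vii), $a$ is within a bounded factor of
the point where $B=R^{1/2}$. The chord from that point bounds $d\ln B/d\ln a$ below by
$\kappa\ln R$. By Eq.~(\ref{key}), the chord from $a$ to $2a$ bounds it above by
$C\ln R$. Since $B/R=p/(1-p)$, in this range
\[
\frac{d}{d\ln a}\ln\frac p{1-p}\asymp\ln\ln L ,
\]
which proves Eq.~(\ref{width}).

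As $p$ goes from $1/2$ to $3/4$, Eq.~(\ref{U}) shows that $U_4$ and
$\langle|m|\rangle$ both increase by at least $\kappa$. By the mean value theorem, both
maximum slopes are at least $\kappa\ln\ln L/a_L$.

For the opposite bound put $A_2=A[l]+A[D-l]\ge0$. Since $|m|\le1$,
\[
|\partial_a\langle|m|^n\rangle|
=|\langle|m|^nA_2\rangle-\langle|m|^n\rangle\langle A_2\rangle|
\le\langle A_2\rangle=\partial_a\ln I_0 .
\]
The function $\ln I_0$ is convex in $a$. For $a\le Ka_L$ its derivative is therefore at
most
\[
\frac{\ln I_0(2Ka_L)-\ln I_0(Ka_L)}{Ka_L}\le\frac{C\ln\ln L}{a_L}.
\]
By Eq.~(\ref{mom}), $\langle m^2\rangle\ge\kappa$ in the window, so a bound of the same
order holds for $\partial_aU_4$. Both maximum slopes are thus of order $\ln\ln L/a_L$.
Inserting Eq.~(\ref{shift}) gives Eq.~(\ref{slope}).

\begin{thebibliography}{99}
\bibitem{Bonn09} D. Bonn, J. Eggers, J. Indekeu, J. Meunier, and E. Rolley,
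Rev. Mod. Phys. {\bf 81}, 739 (2009).
\bibitem{Brezin83} E. Br\'ezin, B. I. Halperin, and S. Leibler,
Phys. Rev. Lett. {\bf 50}, 1387 (1983).
\bibitem{Fisher85} D. S. Fisher and D. A. Huse, Phys. Rev. B {\bf 32}, 247 (1985).
\bibitem{Binder86} K. Binder, D. P. Landau, and D. M. Kroll,
Phys. Rev. Lett. {\bf 56}, 2272 (1986).
\bibitem{Parry08} A. O. Parry, C. Rasc\'on, N. R. Bernardino, and
J. M. Romero-Enrique, Phys. Rev. Lett. {\bf 100}, 136105 (2008).
\bibitem{Squarcini22} A. Squarcini, J. M. Romero-Enrique, and A. O. Parry,
Phys. Rev. Lett. {\bf 128}, 195701 (2022); arXiv:2204.12353.
\bibitem{Bryk13} P. Bryk and K. Binder, Phys. Rev. E {\bf 88}, 030401 (2013);
arXiv:1309.2584.
\bibitem{Albano12} E. V. Albano and K. Binder, Phys. Rev. Lett. {\bf 109}, 036101
(2012); Phys. Rev. E {\bf 85}, 061601 (2012).
\bibitem{Bryk21} P. Bryk and A. P. Terzyk, Materials {\bf 14}, 7138 (2021).
\bibitem{Evans17} R. Evans, M. C. Stewart, and N. B. Wilding,
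Phys. Rev. Lett. {\bf 117}, 176102 (2016); J. Chem. Phys. {\bf 147}, 044701 (2017).
\bibitem{Bramson78} M. Bramson, Commun. Pure Appl. Math. {\bf 31}, 531 (1978).
\bibitem{Carpentier01} D. Carpentier and P. Le Doussal,
Phys. Rev. E {\bf 63}, 026110 (2001).
\bibitem{Binder84} K. Binder and D. P. Landau, Phys. Rev. B {\bf 30}, 1477 (1984).
\bibitem{David16} F. David, R. Rhodes, and V. Vargas,
J. Math. Phys. {\bf 57}, 022302 (2016).
\bibitem{Barashkov24} N. Barashkov, J. Oikarinen, and M. D. Wong, arXiv:2408.16574.
\bibitem{Ding17} J. Ding, R. Roy, and O. Zeitouni, Ann. Probab. {\bf 45}, 3886 (2017);
arXiv:1503.04588.
\bibitem{Madaule17} T. Madaule, J. Theor. Probab. {\bf 30}, 27 (2017); arXiv:1107.2543.
\bibitem{Kahane85} J.-P. Kahane, Ann. Sci. Math. Qu\'ebec {\bf 9}, 105 (1985).
\bibitem{Royen14} T. Royen, Far East J. Theor. Stat. {\bf 48}, 139 (2014).
\bibitem{Bauerschmidt13} R. Bauerschmidt,
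Probab. Theory Relat. Fields {\bf 157}, 817 (2013).
\bibitem{Prekopa73} A. Pr\'ekopa, Acta Sci. Math. (Szeged) {\bf 34}, 335 (1973).
\bibitem{Bahr65} B. von Bahr and C.-G. Esseen, Ann. Math. Stat. {\bf 36}, 299 (1965).
\end{thebibliography}

\end{document}
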